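# Monotonicity and Anisotropy of the Fine-Structure Constant in a Magnetic Field of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-loop fine-structure constant of QED in a uniform magnetic field, keeping all Landau levels and assuming no hierarchy among field, momentum and mass. In massless QED we prove that the coupling strictly decreases with the field whenever $k_\parallel\neq0$. In massive QED it decreases if $\tan^2\theta\le5/2$, if $|eB|\ge m^2\tan^2\theta$, or if $k_\parallel\ge2m$, where $\theta$ is the angle between momentum and field. The constants in the first two conditions are optimal, and near the transverse plane the coupling can increase. At fixed $k^2$ the coupling always grows strictly with $\theta$. The Landau pole is displaced by the field, but it is never removed.

## I. Introduction

A magnetic field changes the way the vacuum screens a charge. The effect is relevant for magnetars and heavy-ion collisions, where the field and the momentum transfer are often comparable and expansions in their ratio cannot be trusted.

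The one-loop polarization operator in a constant field is known as a double integral [1,2]. It has been expanded in several regimes [3], rewritten as a sum over Landau levels [4], and used to obtain the Coulomb potential in strong fields [5]. Statements valid for all fields mostly concern vanishing momentum. There Shabad and Usov showed that causality requires the longitudinal permittivity to be at least the transverse one, and that the one-loop theory develops ghosts in exponentially large fields [6]. Monotonicity in the field has also been examined, in part numerically, for soft real photons [7].

Ferrer and Sanchez [8] defined a momentum-dependent fine-structure constant from the Coulomb potential. They evaluated it for weak fields and in the lowest Landau level (LLL) approximation. From these two limits they concluded that the coupling always decreases with the field and that a strong field removes the Landau pole. They also suggested that massless QED exhibits inverse magnetic catalysis. Earlier calculations from the effective action had found that the coupling can increase [9].

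In this paper we treat the full one-loop expression. We prove the decrease proposed in [8] for all fields in massless QED, and in an explicit domain of massive QED. We show that it fails in a band of nearly transverse momenta, whose boundary we find exactly for small and for large $k_\perp$. We also extend the ordering of permittivities in [6], at one loop, to all momenta and angles. To our knowledge, these sign statements have not been established before for general momentum and field.

In Section II we express the field derivative of the coupling through kernels of definite sign. Section III contains the dependence on field and angle. The Landau pole is treated in Section IV and the dynamical mass in Section V. Section VI discusses the results and what is left open. The kernel inequalities are proved in Appendix A, and the boundary of the band is obtained in Appendix B.

## II. The Coulomb interaction at arbitrary $B$

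Only the eigenvalue $\Pi_2$ of the polarization operator contributes to the interaction of static charges [5]. As in [8], we write

$$
V(\mathbf x)=\frac1{2\pi^2}\int d^3k\,\frac{\alpha}{k^2}\,e^{-i\mathbf k\cdot\mathbf x},\qquad \alpha=\frac{\alpha_0}{1-\Pi_2/k^2}. \tag{1}
$$

We allow any Euclidean momentum, with $k_\parallel^2=k_3^2+k_4^2=k^2\cos^2\theta$ and $k_\perp^2=k^2\sin^2\theta$. The static case is $k_4=0$. Let

$$
b=|eB|,\qquad \mu=m^2/b,\qquad p=k_\parallel^2/b,\qquad q=k_\perp^2/b .
$$

For a Feynman parameter $x$ and a dimensionless proper time $z$, put

$$
x_1=x,\quad x_2=1-x,\quad z_i=x_iz,\quad w=x_1x_2,\quad \nu=x_1-x_2,\qquad \int d\omega=\int_0^1 4w\,dx\int_0^\infty dz .
$$

The renormalized one-loop result [1–3], also quoted in the Appendix of [8], is

$$
\frac1{\alpha}=\frac1{\alpha_0}+\frac{P}{2\pi},\qquad 
P=\int\frac{d\omega}{z}\Big[(f\cos^2\theta+n\sin^2\theta)\,e^{-\Phi}-e^{-\mu z}\Big], \tag{2}
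$$

where

$$
\Phi=az+qM,\qquad a=\mu+wp,\qquad f=z\coth z, \tag{3}
$$

$$
M=\frac{\sinh z_1\sinh z_2}{\sinh z}=\frac{\cosh z-\cosh\nu z}{2\sinh z},\qquad 
n=\frac{z_2\sinh2z_1+z_1\sinh2z_2}{4w\sinh^2z}. \tag{4}
$$

In massless QED we set $\mu=0$ in $\Phi$, keep a fixed reference mass in the subtraction term, and take $k_\parallel\ne0$. The reference mass only fixes the meaning of $\alpha_0$. Saying that $\alpha$ decreases will always mean that $P$ increases, which makes sense on either side of a pole.

A prime denotes $\partial_z$ at fixed $x$. We introduce

$$
h=f-1,\quad J=1-\frac{zM'}M,\quad U=M\coth z-M',\quad \varepsilon=n-\frac{zM'}M,\quad v=2M\tanh\frac z2 . \tag{5}
$$

Equation (4) gives $0<v\le\tanh^2(z/2)$. In Appendix A we prove that, for $0<x<1$ and $z>0$,

$$
n=\frac z{2w}\Big(M'\coth z+\frac M{\sinh^2z}\Big),\qquad \frac M{\sinh z}\le M'<\frac Mz<w\le M\coth z, \tag{6}
$$

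$$
\varepsilon\ge0,\qquad 0<J<2wh,\qquad J\le\frac{2v+v^2}3,\qquad U\ge\frac{1+2w}3\,v . \tag{7}
$$

In particular $n\le fM'/w\le f$. These bounds justify the differentiations and partial integrations below. We also need the elementary integrals

$$
\int_0^1w\,dx=\frac16,\qquad\int_0^1w^2dx=\frac1{30},\qquad\int_0^14wn\,dx=\frac{f'}z . \tag{8}
$$

At fixed mass and momentum, both exponents in (2) are proportional to $1/b$. Therefore

$$
F\equiv(p+q)\,b\,\partial_bP=\int d\omega\,(pf+qn)\frac\Phi z\,e^{-\Phi}-\frac23(p+q).
$$

Since $\int_0^\infty\Phi'e^{-\Phi}dz=1$, the last term can be placed under the integral. This gives

$$
F=\int d\omega\,K\,e^{-\Phi},\qquad K=pah+pqU-qaJ+q\varepsilon\,\frac\Phi z . \tag{9}
$$

The coupling decreases with the field where $F>0$. Only one term of $K$ is negative.

## III. The running of the fine-structure constant with the field

### A. Weak-field limit

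For small $z$,

$$
h\simeq\frac{z^2}3,\quad J\simeq\frac{2wz^2}3,\quad U\simeq\frac{w(1+2w)z^2}3,\quad M\simeq wz,\quad \varepsilon=O(z^4). \tag{10}
$$

With $D=\mu+w(p+q)$, we have $\Phi\simeq Dz$ and $K\simeq z^2(pD-2\mu qw)/3$. For $m>0$ we rescale $z$ by $b$ and let $b\to0$. Dominated convergence gives

$$
b\,\partial_bP=\frac{8b^2}{3k^2}\,W+o(b^2),\qquad 
W=\int_0^1dx\left[\frac{w\,k_\parallel^2}{(m^2+wk^2)^2}-\frac{2w^2m^2k_\perp^2}{(m^2+wk^2)^3}\right]. \tag{11}
$$

This is a convenient form of the known $B^2$ term [3]. A weak field *increases* the coupling whenever $W<0$.

For $k\ll m$, Eq. (11) reproduces the Heisenberg–Euler permittivities,

$$
\frac1{\alpha(B)}-\frac1{\alpha(0)}\simeq\frac{b^2}{45\pi m^4}\big(5\cos^2\theta-2\sin^2\theta\big). \tag{12}
$$

The transverse coefficient in [8] has the opposite sign. The difference arises from replacing $1/\sinh z$ by $1/z$, which omits terms of the order being computed.

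For $k\ll m$ the region $W<0$ is thus $\tan^2\theta>5/2$. For $k\gg m$, the integrals of $w(m^2+wk^2)^{-2}$ and $k^2w^2(m^2+wk^2)^{-3}$ are both asymptotic to $2k^{-4}\ln(k^2/m^2)$. The region $W<0$ then approaches the band $k_\parallel^2<2m^2$.

### B. Arbitrary fields

From (7), $w\le1/4$ and $J\le v<1$, we obtain

$$
U-wJ\ge\frac v3(1-wv)\ge\frac v4\ge\frac J4 .
$$

We insert this and $wh>J/2$ in (9), and drop the term with $\varepsilon$. For $p>0$,

$$
K>p\mu h+\Big(\frac{p^2}2+\frac{pq}4-\mu q\Big)J . \tag{13}
$$

**Massless QED.** For $\mu=0$ the right side is positive. Hence

$$
\partial_b\alpha<0\qquad\text{for all }b>0,\text{ all }k_\perp\text{ and all }k_\parallel\neq0 . \tag{14}
$$

**Massive QED: a condition on the momentum.** Suppose that the coefficient of $J$ in (13) is at least $-5p\mu/2$. Since $0<J<2wh$, it follows that

$$
K>p\mu h\,(1-5w).
$$

At fixed $z$, the exponent $\Phi$ increases with $w$, by (4) and $\nu^2=1-4w$. If $\Phi_*$ is its value at $w=1/5$, then $(1-5w)(e^{-\Phi}-e^{-\Phi_*})\ge0$. By (8),

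$$
\int_0^1w(1-5w)\,e^{-\Phi}dx\ge e^{-\Phi_*}\int_0^1w(1-5w)\,dx=0 .
$$

Thus $F>0$. In physical variables,

$$
\partial_b\alpha<0\ \text{ for all }b>0\qquad\text{if}\qquad k_\parallel^2\Big(5m^2+k_\parallel^2+\frac{k_\perp^2}2\Big)\ge2m^2k_\perp^2 . \tag{15}
$$

This domain contains the cone $\tan^2\theta\le5/2$ and all momenta with $k_\parallel\ge2m$. By (12), the cone cannot be widened.

**Massive QED: a condition on the field.** Partial integration gives $\int ah\,e^{-\Phi}dz=\int(f'-qM'h)e^{-\Phi}dz$. The definitions (5) give $U-M'h=JM\coth z$. Equation (9) therefore becomes

$$
F=\int d\omega\,e^{-\Phi}\Big[pf'-\mu qJ+pqJ\,(M\coth z-w)+q\varepsilon\frac\Phi z\Big]. \tag{16}
$$

The last two terms are nonnegative. Moreover,

$$
f'=\coth z-\frac z{\sinh^2z}>\coth z-\frac1{\sinh z}=\tanh\frac z2>v\ge J .
$$

So $F>0$ when $p\ge\mu q$. For every magnitude of the momentum,

$$
\partial_b\alpha<0\qquad\text{if}\qquad |eB|\ge m^2\tan^2\theta . \tag{17}
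$$

To check that the constant is optimal, let $k\to0$. Equations (2) and (8) give $P=P_\parallel\cos^2\theta+P_\perp\sin^2\theta$, where

$$
P_\parallel=\frac23\int_0^\infty\frac{dz}z\,h\,e^{-\mu z},\qquad 
P_\perp=\int_0^\infty\frac{dz}z\Big(\frac{f'}z-\frac23\Big)e^{-\mu z}. \tag{18}
$$

Now let $\mu\to0$ with $\gamma=\mu\tan^2\theta$ fixed. Then $b\,\partial_bP\to\frac23(\gamma^{-1}-1)$, which is negative for every $\gamma>1$.

**The exact boundary.** By (11), $W\ge0$ is necessary for a decrease at all fields. Appendix B proves the converse at both ends of the momentum range. There are positive numbers $c_1,c_2$ such that, for $k_\perp\le c_1m$ and for $k_\perp\ge c_2m$,

$$
\partial_b\alpha<0\ \text{ for all }b>0\qquad\Longleftrightarrow\qquad W\ge0 . \tag{19}
$$

### C. Anisotropy

We now vary $s=\sin^2\theta$ at fixed $k^2$ and $B$. Let $\Delta=wz-M>0$. From (2),

$$
\partial_sP=\int\frac{d\omega}z\big[n-f+\Delta\,(pf+qn)\big]e^{-\Phi}.
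$$

Define $\psi=(\Delta/w)\coth z$. Since $n\le fM'/w$,

$$
\frac\Delta z(pf+qn)\le\psi\,(wp+qM')\le\psi\,\Phi' .
$$

We integrate by parts, using $\psi(0)=0$, and substitute the identity for $n$ in (6). The result is

$$
\partial_sP\le\int d\omega\Big(\psi'+\frac{n-f}z\Big)e^{-\Phi}
=\int\frac{d\omega}{2w}\Big[\frac{3M-2wz}{\sinh^2z}-M'\coth z\Big]e^{-\Phi}.
$$

The bracket is negative, because $3M-2wz<M\le M'\sinh z$. For every $m\ge0$, $k>0$ and $B\ne0$ we conclude that

$$
\frac{\partial\alpha}{\partial\theta}>0\qquad(0<\theta<\pi/2). \tag{20}
$$

Screening is therefore always strongest for momenta along the field, and it weakens steadily toward the transverse plane.

## IV. The Landau pole at $B\neq0$

Since $f$ and $n$ are positive, (2) gives $\partial P/\partial k^2<0$ at fixed $\theta$ and $B$. As $k\to\infty$, the integrand decreases to $-e^{-\mu z}/z$, so $P\to-\infty$. Thus $\alpha$ has exactly one pole $k_L$, a simple one, in each direction in which it is positive at small $k$.

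In massless QED, $P\to+\infty$ as $k\to0$ for every $\theta<\pi/2$. The pole is therefore present in all these directions. By (14) it moves to higher momentum as the field grows.

In massive QED we use (18). Here $P_\parallel>0$, and $f'/z$ falls from $2/3$ to $0$. Hence $P_\perp$ decreases strictly with the field from $0$ to $-\infty$, with $P_\perp=-\frac23\ln(b/m^2)+O(1)$ for $b\ge m^2$. There is a unique field $B_L$ at which $P_\perp=-2\pi/\alpha_0$, and

$$
\ln\frac{|eB_L|}{m^2}=\frac{3\pi}{\alpha_0}+O(1). \tag{21}
$$

This is the scale of the long-wavelength instability found in [6]. Using (20), we obtain two cases.

- For $B<B_L$ there is exactly one pole in every direction, and $k_L$ decreases strictly with $\theta$. The transverse pole tends to $k=0$ as $B\to B_L$.
- For $B\ge B_L$ there is an angle $\theta_L>0$ at which the pole reaches $k=0$. Each direction $\theta<\theta_L$ has one pole. For $\theta\ge\theta_L$ the coupling is negative at all $k>0$.

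In very strong fields the pole also enters the range $k^2<b$ considered in [8]. To see this, take $k^2,m^2\le b$ and split (2) at $z=1$. The part $z<1$ is bounded, and so is the remaining term containing $n$, by (8). In the term containing $f$ we use $\coth z=1+O(e^{-2z})$ and $e^{-qM}=1+O(q)$. This recovers the known strong-field form [5,10], with a uniform remainder:

$$
P=\frac{4b}{k^2}\int_0^1\frac{wk_\parallel^2\,dx}{m^2+wk_\parallel^2}-\frac23\ln\frac b{m^2}+O(1). \tag{22}
$$

Fix $\theta<\pi/2$ and put $k^2=6\gamma b/\ln(b/m^2)$. As $b\to\infty$,

$$
P=\tfrac23\big[\gamma^{-1}-1+o(1)\big]\ln(b/m^2),
$$

whose leading term changes sign at $\gamma=1$. Hence

$$
k_L^2\sim\frac{6|eB|}{\ln(|eB|/m^2)}\ll|eB|\qquad(B\to\infty). \tag{23}
$$

The LLL approximation keeps only the first term of (22). It shows no pole because it omits the logarithm produced by the higher levels.

## V. Consequences for the dynamical mass

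Equation (14) holds at fixed momentum. In a gap equation the momentum is integrated over a range that scales with $\sqrt b$. If we instead hold $p$ and $q$ fixed in massless QED, only the subtraction term of (2) depends on the field, and

$$
\frac1{\alpha(B)}-\frac1{\alpha(B_0)}=-\frac1{3\pi}\ln\frac B{B_0}\qquad(p,q\text{ fixed}). \tag{24}
$$

At these momenta the coupling increases.

Consider the linearized gap equation of Gusynin, Miransky and Shovkovy [11], with the photon propagator taken from (2):

$$
(l^2+m_{\rm dyn}^2)\chi(l)=\int d^2l'\,\mathcal V(l-l')\chi(l'),\qquad 
\mathcal V(k_\parallel)=\int_{k^2\le b}\frac{dk_\perp^2}{2\pi^2}\,e^{-k_\perp^2/2b}\,\frac{\alpha}{k^2}. \tag{25}
$$

We take fields for which $\alpha$ is positive and bounded on $k^2\le b$. Then $-m_{\rm dyn}^2$ is the bottom of the spectrum of $l^2-\mathcal V$.

In units of $\sqrt b$, the kernel is nonnegative and grows with $B$, by (24). The variational principle may be restricted to $\chi\ge0$, so $m_{\rm dyn}^2/b$ cannot decrease. In this approximation the mass grows at least as fast as $\sqrt{|eB|}$, in line with [11]. The decrease (14) is therefore not evidence for inverse magnetic catalysis.

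## VI. Physical discussion and summary

Two effects compete in the magnetized vacuum. The degeneracy of the LLL grows with the field, which adds screening. The higher levels move up in energy, which removes screening.

Pairs in the LLL move only along the field, and their response depends on $k_\parallel/m$, as in (22). For massless fermions this response is saturated at any nonzero $k_\parallel$, and Eq. (14) shows that the net effect is always more screening. For massive fermions it is suppressed near the transverse plane. The coupling can then increase, but only for momenta violating (15) and for fields below $m^2\tan^2\theta$.

The anisotropy (20) has no such exceptions. The Landau pole persists at every field and, as at $B=0$, marks the breakdown of the one-loop approximation.

We have not proved the equivalence (19) for intermediate $k_\perp/m$, nor evaluated $c_1$ and $c_2$. The undecided momenta form a bounded set: those with $c_1m<k_\perp<c_2m$ that satisfy $W\ge0$ but violate (15). All results refer to the one-loop polarization operator, and Section V does not include vertex corrections.

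## Appendix A: Inequalities for the kernels

We start from the classical hyperbolic Cusa inequality

$$
3\sinh y<y(2+\cosh y)\qquad(y>0),
$$

which follows by comparing Taylor coefficients. Taking $y=z$ and $y=2z$ gives

$$
h>\frac23z\tanh\frac z2,\qquad f'''=\frac{3\sinh2z-2z(2+\cosh2z)}{\sinh^4z}<0 . \tag{A1}
$$

Also $f''=2h/\sinh^2z>0$. Thus $f$ is convex and $f'$ is concave, with $f'(0)=0$. It follows that $f'/z$ and $h/z^2$ decrease strictly.

Let $g=z^2/\sinh^2z=f-zf'$. Then

$$
g'<0,\qquad (f+g)'=f'-zf''>0,\qquad z\,(\ln fg)'=z\tanh z-3h<0 . \tag{A2}
$$

The last inequality, which is Lazarević's in differential form, follows from (A1).

Write $f_i=f(z_i)$, and likewise for $g$ and $h$. From (4) and $1/M=\coth z_1+\coth z_2$,

$$
\bar f\equiv\frac{wz}M=x_2f_1+x_1f_2,\qquad 
\frac{zM'}M=f_1+f_2-f=\frac{x_2g_1+x_1g_2}{\bar f},\qquad 
n=\frac{f_1g_2+f_2g_1}{2\bar f^{\,2}} . \tag{A3}
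$$

### 1. Bounds on $M$ and $J$

Both sides of the identity for $n$ in (6) equal

$$
\frac{z}{4w\sinh z}\big(\cosh\nu z-\nu\sinh\nu z\coth z\big).
$$

Convexity gives $f_1+f_2-f\ge2f(z/2)-f(z)=z/\sinh z$, that is, $M'\ge M/\sinh z$. From $1<\bar f\le f$ we get $M/z<w\le M\coth z$.

Next, $J=h-h_1-h_2$ and $x_i^2h<h_i<x_ih$. Hence $0<J<2wh$, and in particular $M'<M/z$.

The Cauchy–Schwarz inequality gives

$$
M'=\frac{x_2\sinh^2z_1+x_1\sinh^2z_2}{\sinh^2z}\ge w\,\frac{(\sinh z_1+\sinh z_2)^2}{\sinh^2z}
=w\,\frac{\cosh^2(\nu z/2)}{\cosh^2(z/2)}=w(1-v). \tag{A4}
$$

By $h_i>x_i^2h$, (A1) and $M<wz$, we have $\bar f\ge1+wh\ge1+v/3$. Therefore

$$
J=1-\frac{\bar fM'}w\le1-\Big(1+\frac v3\Big)(1-v)=\frac{2v+v^2}3 .
$$

### 2. The bound on $U$

Let $r=f(\nu z/2)/f(z/2)$ and $\rho=g(\nu z/2)/g(z/2)$. Then $0<r\le1$, and $r\rho\ge1$ by (A2). The last equality in (A4) gives $r^2=\rho(1-v)$.

From (4) and (5),

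$$
2U\sinh^2z=\cosh^2z+1-2\cosh z\cosh\nu z+\nu\sinh z\sinh\nu z,
$$

$$
v\sinh^2z=(\cosh z-\cosh\nu z)(\cosh z-1).
$$

Subtracting gives $2U-v=\nu^2(r-1)/\rho$. Since $2(1+2w)/3=1-\nu^2/3$,

$$
2U-\frac{2(1+2w)}3v=\frac{\nu^2}\rho\Big[r-1+\frac{\rho-r^2}3\Big]\ge\frac{\nu^2}\rho\,\frac{(1-r)^3}{3r}\ge0 .
$$

### 3. Positivity of $\varepsilon$

By symmetry take $\nu\ge0$. Write $f_{1,2}=f_0\pm d_f$ and $g_{1,2}=g_0\mp d_g$. By (A2), $d_f\ge d_g\ge0$. Substitution in (A3) yields

$$
\bar f^{\,2}\varepsilon=d_g\big[(1+\nu^2)d_f-\nu(f_0-g_0)\big]+\nu g_0\,(d_f-d_g). \tag{A5}
$$

Let $f_i'=f'(z_i)$. Concavity of $f'$ gives $d_f\ge\nu z(f_1'+f_2')/4$, while $f_0-g_0=(z_1f_1'+z_2f_2')/2$. The bracket in (A5) is therefore at least

$$
\frac{\nu^2}2\,(z_1f_2'-z_2f_1'),
$$

which is nonnegative because $f'/z$ decreases. This proves $\varepsilon\ge0$.

We will also need a quantitative bound. The function $(f+g)'$ is positive and behaves as $8z^3/45$ at the origin. The last term of (A5) then shows that, for every $L$, there is a $c>0$ with

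$$
\varepsilon\ge cz^4\qquad(w\le1/8,\ z\le L). \tag{A6}
$$

## Appendix B: Sufficiency of the condition $W\ge0$

Fix $m>0$ and a momentum with $k_\perp>0$ and $W\ge0$. Changing the field multiplies $\mu,p,q$ by a common factor $\lambda$. Since $K$ is quadratic and $\Phi$ is linear in these variables,

$$
F=\lambda^3\int_0^\infty C(\phi)\,e^{-\lambda\phi}d\phi,\qquad C(\phi)=\int_{\Phi\le\phi}d\omega\,K . \tag{B1}
$$

It suffices to prove $C(\phi)>0$ for all $\phi>0$ at one value of the field.

For each $x$, the $z$ integration ends at the point $Z$ where $\Phi(Z)=\phi$, and $Z\ge\phi/D$. The cubic term of $C$ is $\frac49bW\phi^3\ge0$, by (10).

### 1. Small transverse momentum

Choose $\mu=1$ and let $q\to0$. By (15) we may assume $p\le2q/5$. Then $bW=p/6-q/15+O(q^2)\ge0$ forces $p=2q/5+O(q^2)$.

The functions $J$, $U=(M/z)(h+J)$ and $\varepsilon\le h+J$ are all $O(h)$, uniformly in $x$ and $z$. Hence

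$$
K=q\big(\tfrac25h-J+\varepsilon\big)+O(q^2h),\qquad Z=\phi\,[1+O(q)]\le\phi .
$$

Using (8), we get $C=q\,\Gamma(\phi)+O\big(q^2\phi\,h(\phi)\big)$, where

$$
\Gamma(\phi)=\int_{z\le\phi}d\omega\,(2wh-J+\varepsilon)=\int_0^\phi\Big(\frac4{15}h+\frac{f'}z-\frac23\Big)dz .
$$

The first form is positive by (7). The second gives $\Gamma\sim2\phi^2/15$ at infinity and $\Gamma\sim32\phi^5/23625$ at zero. Thus $C>0$ on $\phi\ge1$ for small $q$.

For $|\phi|\le1$ and small $p,q$, the function $C$ is analytic in $(\phi,p,q)$ and odd in $\phi$. So $R=(C-\frac49bW\phi^3)/\phi^5$ is smooth. Taylor's theorem in $p$ and $q$ gives $R=q\,\Gamma/\phi^5+O(q^2)$ uniformly. This is positive for small $q$, and hence so is $C$.

### 2. Large transverse momentum

Choose $q=1$ and let $\mu\to0$. By (15) we may assume $p\le4\mu$, so that $a\le2\mu$. The large-$k$ behavior of $W$ in Section III A shows that

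$$
\delta=\max(2-p/\mu,\,0)\to0 .
$$

Write $C=C_0+S$, where $C_0$ comes from $K_0=pah+pU-aJ$ and $S\ge0$ comes from $\varepsilon\Phi/z$. Set $\eta=10^{-2}$ and $L=\eta^{-3}$.

**The range $\phi\le L\mu$.** Here $Z\le L$. The first four relations of (10) hold with relative error $O(z^2)$, uniformly in $x$. Therefore

$$
K_0=\frac{z^2}3(pD-2\mu w)+O(\mu Dz^4),\qquad Z=\frac\phi D\Big[1+O\Big(\frac{\phi^2}{D^2}\Big)\Big].
$$

It follows that

$$
C_0=\frac49bW\phi^3+O(\mu I),\qquad I=\phi^5\int_0^1\frac{w\,dx}{D^4}.
$$

On the other hand, $\Phi/z\ge D/f(L)$. By (A6), $S$ is at least a constant times the part of $I$ with $w\le1/8$. That part is at least a fixed fraction of $I$, because $D$ increases with $w$. Hence $S\ge c'I$ with $c'>0$ independent of $\mu$, and $C>0$ for small $\mu$.

**The range $\phi\ge L\mu$.** Let $T=\min(2\phi,1)$ and $t=2M(Z)$. Equation (6) gives $4w\varepsilon M/z\ge(2M-4w)M'$. Since $\varepsilon\ge0$ and $\Phi\ge M$,

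$$
S\ge\frac14\int_0^1(t-4w)_+^2\,dx,
$$

where $y_+=\max(y,0)$. From (A4), $M'\ge w(1-2M)$, and so

$$
wz\le\frac M{1-2M}. \tag{B2}
$$

Take $w\ge\eta T$ and consider the point where $2M=(1-\eta)T$. There $z\le1/(2\eta^2)$ by (B2), so $az\le\mu/\eta^2\le\eta\phi$ and $\Phi\le\phi$. Thus $t\ge(1-\eta)T$. Each value of $w$ occurs twice and $|dw/dx|\le1$, so

$$
S\ge\frac12\int_{\eta T}^{1/4}\big[(1-\eta)T-4w\big]_+^2\,dw=\frac{(1-5\eta)^3}{24}\,T^3>\frac{T^3}{28}. \tag{B3}
$$

It remains to bound $C_0$. From (7),

$$
K_0\ge pah-\frac13\delta\mu v-\frac13av^2 . \tag{B4}
$$

Suppose first that $\phi\le1/2$. We have $v\le t\le T$ and $aZ=(T-t)/2$, so

$$
\frac13\int_0^Zav^2dz\le\frac{t^2(T-t)}6\le\frac2{81}T^3 .
$$

The middle term of (B4) contributes at most $\frac43\delta T^3$ in magnitude. For $\phi\le1/4$ this follows from $wZ\le t$, by (B2), and $\mu\le T$. For $\phi\ge1/4$ it follows from $\mu Z\le1/2$. Therefore

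$$
C_0\ge-\Big[\frac4{243}+o(1)\Big]T^3 . \tag{B5}
$$

Suppose next that $\phi\ge1/2$, so that $T=1$. Since $v\le1$ and $h\ge z-1$, we have $K_0\ge a(pz-\beta)$ with $\beta=p+(1+\delta)/3$. Its integral up to any $Z$ is at least $-a\beta^2/(2p)$. Using $a/p\le w+1/(2-\delta)$,

$$
C_0\ge-\frac1{18}\int_0^14w\Big(w+\frac12\Big)dx-o(1)=-\frac7{270}-o(1). \tag{B6}
$$

Both $4/243$ and $7/270$ are smaller than $1/28$, and the error terms are uniform in $\phi$. Equations (B3), (B5) and (B6) give $C>0$ for small $\mu$. This completes the proof of (19).
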